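# Convergence rates for the surface tension of random ferromagnets in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy per unit area of a domain wall in a random ferromagnet, computed in a cube of side $t$, converges to a deterministic surface tension. We bound the error in every dimension $d\ge2$ and every direction, with no symmetry or strict convexity assumption. For $d\ge3$ it is $O(t^{-(d-1)/d})$. For almost every direction it is $O(t^{-4/5})$ if $d=3$, $O(t^{-1}\log t)$ if $d=4$, and $O(t^{-1})$ if $d\ge5$. The order $t^{-1}$ cannot be improved. Confining the wall to a slab of width $H$ costs only $O(H^{-(d-1)/2})$ per unit area. We deduce algebraic rates for the Γ-convergence of the energies and for the convergence of optimal droplets to the Wulff crystal.

## 1. Introduction

The ground-state energy of a domain wall is a minimal cut. Its limit per unit area is the surface tension, called the flow constant in first-passage percolation. Existence of this limit, and the corresponding continuum limits, were proved by Kesten [14], Zhang [18], Rossignol–Théret [15], Cerf–Théret [8], Braides–Piatnitski [6] and Alicandro–Cicalese–Ruf [2]. Braides, Cicalese and Ruf [5] treated random thin films, and Gold [13] proved a Wulff shape theorem. These limit theorems give no rate.

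The fluctuations of the minimal cut about its mean have been bounded in [4, 10, 15, 18]. The missing part is the *systematic error*, the difference between the mean and the limit. The best earlier results I know are these.

- In planar nearest-neighbour models, cuts are dual to paths. Alexander [1] obtained the bound $t^{-1/2}\log t$, and Tessera [17] improved it to $(\log t/t)^{1/2}$.
- For $d\ge3$, Zhang [18, Remark 4] notes, without stating a bound, that a rate can be obtained for axis-parallel boxes. There, lattice reflections are available. I know of no bound for a general direction.
- The quantitative theory of Armstrong and Smart [3] for convex functionals requires uniform convexity, which surface energies lack.

Bach and Ruf [4, Introduction] single out the systematic error as an open problem. They observe that Alexander's method does not adapt to interfaces outside dimension two, and they call a rate for minimizers "a very challenging problem". We solve the first problem for two-phase lattice models, and the second for their Wulff problem.

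### 1.1 Setting

Let $d\ge2$, let $F$ be a finite nonempty set, and put $V=\mathbb Z^d\times F$. In expressions such as $p\cdot x$ or $x\in U$, a vertex stands for its position in $\mathbb Z^d$.

Fix integers $R,\Lambda\ge1$. The *edges* are the pairs of distinct vertices at distance at most $R$. Orient them as $e=(e^-,e^+)$ in a translation-invariant way. Let $\vec e\in\mathbb Z^d$ be the displacement of $e$, and let $\nabla u(e)=u(e^+)-u(e^-)$. We write $e\in U$ if the midpoint of $e$ lies in $U\subset\mathbb R^d$.

Let $(\xi_z)_{z\in\mathbb Z^d}$ be i.i.d. The couplings $J_e(\xi)$ are measurable and satisfy the following for every $\xi$.

**(A1)** $J_{e+z}(\xi)=J_e(\xi_{\cdot+z})$, and $J_e$ depends only on the $\xi_z$ within distance $R$ of the midpoint of $e$.

**(A2)** $0\le J_e\le\Lambda$, and the endpoints of each edge are joined by a path of at most $\Lambda$ edges whose couplings are at least $1/\Lambda$.

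This includes i.i.d. nearest-neighbour couplings in $[1/\Lambda,\Lambda]$. It also includes the random deposition films of [5, Section 7]. For these, take $d=2$ and $F=\{0,\dots,M\}$, and attach each unoccupied vertex to the vertex below it by a unit coupling. These dangling vertices do not change the minimal cuts.

For $u:V\to\mathbb R$ put
$$\mathcal E(u;U)=\sum_{e\in U}J_e|\nabla u(e)|,\qquad T(u;U)=\sum_{e\in U}|\nabla u(e)|,$$
omitting $U$ when $U=\mathbb R^d$. Spin configurations are the *binary*, that is $\{0,1\}$-valued, functions. For bounded $U$ let
$$m(g;U)=\min\{\mathcal E(u;U):\ u(x)=g(x)\text{ whenever }\operatorname{dist}(x,U^c)\le2R\}.$$

Given an orthonormal frame $\nu_1,\dots,\nu_{d-1},\nu$ and a centre $y\in\mathbb R^d$, define
$$\mathcal C(y,t,H)=y+\{x:\ |x\cdot\nu_i|<t/2\ \ (i<d),\ \ |x\cdot\nu|<H/2\},$$
$$\chi_y=1_{\{(x-y)\cdot\nu>0\}},\qquad \tau(y,t,H)=t^{1-d}\,m(\chi_y;\mathcal C(y,t,H)).$$
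Up to boundary conventions, $H=t$ gives the cell formula of [5], and $H\ll t$ gives the almost plane-like formula of [4].

Constants $c,C>0$ depend only on $d,|F|,R,\Lambda$ unless stated otherwise.

### 1.2 Results

Define two rates by the following table.

| | $d=2$ | $d=3$ | $d=4$ | $d\ge5$ |
|---|---|---|---|---|
| $\rho_1(t)$ | $(\log t/t)^{1/2}$ | $t^{-2/3}$ | $t^{-3/4}$ | $t^{-(d-1)/d}$ |
| $\rho_2(t)$ | $(\log t/t)^{1/2}$ | $t^{-4/5}$ | $t^{-1}\log t$ | $t^{-1}$ |

For a norm $\phi$ and $\alpha\in\{1,2\}$ put
$$K_\alpha(\nu)=\sup_{0<|\zeta|\le1}\frac{\phi(\nu+\zeta)+\phi(\nu-\zeta)-2\phi(\nu)}{|\zeta|^\alpha}.$$
Let $\phi^0(\nu)=\sum_{e\in[0,1)^d}\mathbb E[J_e]\,|\nu\cdot\vec e|$, the mean energy per unit area of a flat wall.

**Theorem 1.** *There is a norm $\phi$ on $\mathbb R^d$, with $K_1\le C$ everywhere and $K_2<\infty$ almost everywhere on the sphere, such that the following hold for all frames, all $y$ and all $t,H\ge2R$.*

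*(a) For $\alpha=1,2$,*
$$-\frac Ct\le\mathbb E\tau(y,t,H)-\phi(\nu)\le C(1+K_\alpha(\nu))\,\rho_\alpha(t)+CH^{-(d-1)/2}.$$

*(b)* $\displaystyle\int_{[0,1)^d}\mathbb E\tau(y,t,H)\,dy-\phi(\nu)\ge\frac{2R}{t}\big(\phi^0(\nu)-\phi(\nu)\big).$

*(c)* $\mathbb P\big(|\tau-\mathbb E\tau|\ge\lambda t^{-(d-1)/2}\big)\le Ce^{-c\lambda^2}$ *for all $\lambda>0$.*

By (a), $\phi$ is the usual surface tension. For $H=t$, the last term in (a) is dominated by $\rho_\alpha(t)$. Part (c) is standard, and shows that the same rates hold almost surely along integer $t$.

For $d\ge5$ and almost every $\nu$ with $\phi(\nu)<\phi^0(\nu)$, the systematic error in cubes, averaged over $y$, is therefore **exactly of order $1/t$**. For $d=4$ this holds up to a logarithm. For non-constant i.i.d. nearest-neighbour couplings, $\phi(\nu)<\phi^0(\nu)$ whenever no coordinate of $\nu$ vanishes (Section 5).

Theorem 1 also covers Potts energies $\sum_eJ_e\,\mathsf d(u(e^+),u(e^-))$, where $\mathsf d$ is a metric on a finite set of phases. Composing $u$ with $\mathsf d(j,\cdot)$ shows that the cell problem between phases $i$ and $j$ has value $\mathsf d(i,j)\tau$.

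The next theorem quantifies Γ-convergence. For $f\in BV(\mathbb R^d)$ put
$$\Phi(f)=\int\phi(Df),\qquad \|u-f\|=\frac1{|F|}\sum_{i\in F}\int|u(\lfloor y\rfloor,i)-f(y)|\,dy .$$

**Theorem 2.** *Let $k\ge1$, $L\ge2$ and $\varepsilon=(\log L/L)^{1/4}$. With probability at least $1-CL^{-k}$, both statements below hold. Here $C$ may also depend on $k$.*

*(i) For every $u:V\to[0,1]$ supported in $[-L,L]^d$ there is $f\in BV(\mathbb R^d;[0,1])$ with*
$$\Phi(f)\le(1+C\varepsilon)\mathcal E(u),\qquad\|u-f\|\le C\varepsilon L\,\mathcal E(u).$$

*(ii) For every $f\in BV(\mathbb R^d;[0,1])$ supported in $[-L,L]^d$ there is $u:V\to[0,1]$, supported within distance $C\varepsilon L$ of $\operatorname{supp}f$, with*
$$\mathcal E(u)\le(1+C\varepsilon)\Phi(f),\qquad\|u-f\|\le C\varepsilon L\,\Phi(f).$$

Let $W\subset(-1,1)^d$ be a dilate of the Wulff crystal $\{x:x\cdot p\le\phi(p)\ \forall p\}$.

**Corollary 3.** *Put $\beta=\varepsilon^{(d-1)/d}$. On the event of Theorem 2, for large $L$, let $A$ be any minimizer of $\mathcal E(1_A)$ among sets of $\lfloor|F||W|L^d\rfloor$ vertices in $[-L,L]^d$. Then, with $C$ depending also on $k$ and $W$,*
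$$|L^{1-d}\mathcal E(1_A)-\Phi(1_W)|\le C\beta,\qquad\min_yL^{-d}\|1_A-1_{y+LW}\|\le C\sqrt\beta .$$

### 1.3 Method

The main new step is Proposition 6. We record a coarse description of a minimal interface. This description has small entropy, so it can be imposed in an *independent* environment at little cost. We then average over the first environment. By convexity, averaging does not increase the energy. By stationarity, the average is close to an affine function.

This produces nearly flat near-minimizers without any estimate on how true minimizers wander. We then join near-minimizers at different scales by making slightly tilted ones cross.

Combining concentration with a union bound comes from the theory of paths [1, 17]. Multiscale counting of interfaces is in the spirit of [12]. The calibrated cell problem and the density estimates are familiar from periodic media [7, 9].

## 2. Preliminaries

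By (A2), if $U'$ is the $(\Lambda+1)R$-neighbourhood of $U$, then
$$\Lambda^{-1}\mathcal E(u;U)\le T(u;U)\le C\mathcal E(u;U').\tag{1}$$
The coarea formula $\mathcal E(u;U)=\int\mathcal E(1_{u>s};U)\,ds$ holds edge by edge, and likewise for $T$. Hence binary boundary data admit binary minimizers, and
$$m(g;U)=\int m(1_{g>s};U)\,ds.\tag{2}$$
For "$\ge$" in (2), take the level sets of a minimizer. For "$\le$", superpose minimizers for the separate levels.

**Lemma 4.** *Let $\mathcal A$ be a deterministic nonempty family of binary functions with $T(a;U)\le N$, and let $Z=\min_{a\in\mathcal A}\mathcal E(a;U)$. Then $\mathbb Ee^{\lambda(Z-\mathbb EZ)}\le e^{CN\lambda^2}$ for all $\lambda\in\mathbb R$.*

*Proof.* Talagrand's inequality [16] for product measures states that $\mathbb P(A)\,\mathbb P(d_T(\cdot,A)\ge r)\le e^{-r^2/4}$, where
$$d_T(\xi,A)=\sup_{\|b\|_2\le1}\ \inf_{\xi'\in A}\sum_zb_z1_{\xi_z\ne\xi'_z}.$$
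The edges cut by a minimizer for $\xi$ depend on at most $CN$ variables, and each variable affects at most $C$ edges. So if $Z(\xi')\ge Z(\xi)+r$, then $\xi$ and $\xi'$ differ in at least $cr$ of these variables. Thus
$$\mathbb P(Z\le s)\,\mathbb P(Z\ge s+r)\le e^{-cr^2/N}.$$
Taking $s$ or $s+r$ to be a median gives sub-Gaussian tails, and the claim follows. ∎

By (1), every binary minimizer for $\tau$ cuts at most $Ct^{d-1}$ edges of $\mathcal C(y,t,H)$. This proves Theorem 1(c).

### The periodic problem

Until the end of Section 5, $L$ is a large power of $2$, $Q=[0,L)^d$, and $\xi$ is replaced by the $L$-periodic extension of $\xi|_Q$. For large $L$, this does not change the law of the couplings in a fixed bounded set. Lemma 4 remains valid for $U=Q$, with the same proof.

Define
$$\phi_L(p)=L^{-d}\,\mathbb E\min_{v\ L\text{-periodic}}\mathcal E(p\cdot x+v;Q).$$
This is a norm, and $c|p|\le\phi_L(p)\le C|p|$ by (1). Choose a sequence of $L$ along which $\phi_L$ converges locally uniformly, and call the limit $\phi$. Below, $o(1)$ refers to this sequence, with all other parameters fixed.

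The norm $\phi$ is Lipschitz, so $K_1\le C$. By Alexandrov's theorem, a convex function has a second-order expansion almost everywhere. By homogeneity, $K_2<\infty$ almost everywhere on the sphere.

Let $u_p=p\cdot x+v_p$, where $v_p$ is the minimizer of least Euclidean norm on $Q$. The optimality condition provides a periodic function $\sigma$ on edges, called a *calibration*, such that
$$|\sigma_e|\le J_e,\qquad\sigma_e\nabla u_p(e)=J_e|\nabla u_p(e)|,\qquad\sum_{e\in Q}\sigma_e\nabla v(e)=0\ \text{ for all periodic }v.\tag{3}$$
Choose $\sigma$ of least norm as well. Both choices are unique and measurable, and they commute with translations. Periodizing a test function gives
$$\sum_e\sigma_e\nabla\psi(e)=0\quad\text{for all finitely supported }\psi.\tag{4}$$

**Lemma 5.** *Let $|p|\le2$, $u=u_p$, and $B=z+[0,k)^d$ with $z\in\mathbb Z^d$ and $k\in\mathbb N$. Then*
$$T(1_{u>s};B)\le C_0k^{d-1}\ \text{ for all }s,\qquad\mathbb E\operatorname{osc}_Bu\le Ck.$$
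*If $k=2L$, then $\operatorname{osc}_Bu\le CL$ surely.*

*Proof.* Let $A=\{u>s\}$. By (3), $\sigma_e\nabla1_A(e)=J_e|\nabla1_A(e)|$ on every edge. So by (4), no finite modification of $A$ lowers its energy. Removing from $A$ a cube slightly larger than $B$, and using (1), gives the first bound.

Let $x\in A$, let $A_j=\{x'\in A:|x'-x|_\infty\le jR\}$, and let $n_j=\#A_j$. Compare $A$ with $A\setminus A_j$. The total coupling between $A_j$ and $A^c$ is at most that between $A_j$ and $A\setminus A_j$, and the latter is at most $C(n_{j+1}-n_j)$. The isoperimetric inequality and (1) give
$$n_j^{(d-1)/d}\le C\mathcal E(1_{A_j})\le C(n_{j+1}-n_j).$$
Hence $n_j\ge c(j+1)^d$. The same argument applies to $A^c$.

If both $A$ and $A^c$ meet $B$, each therefore has at least $ck^d$ vertices in the concentric cube $3B$. The Poincaré inequality then gives $T(1_A;3B)\ge ck^{d-1}$. Integrating over $s$,
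$$\operatorname{osc}_Bu\le Ck^{1-d}\,T(u;3B).$$
Finally, $T(u;Q)\le C\mathcal E(u;Q)\le CL^d$ by (1) and periodicity. Stationarity gives $\mathbb E|\nabla u(e)|\le C$ for every $e$. Both oscillation bounds follow. ∎

## 3. Flattening a minimizer

A *grid of mesh $r$* is the union of the faces of the *cells* $y+rO(z+[0,1]^d)$, $z\in\mathbb Z^d$, where $O$ is orthogonal and $y\in\mathbb R^d$. For $1\le h\le r$ and $H\ge1$ put
$$\omega(r,h,H)=H^{-(d-1)/2}+\begin{cases}(rh^{d-2})^{-1/2},&d\ge3,\\ (\log(2r)/r)^{1/2},&d=2.\end{cases}$$

**Proposition 6.** *There is a constant $C_1\ge1$ with the following property. Let $|p|\le2$, and let $\Gamma$ be the closed $(R+\sqrt d)$-neighbourhood of a grid of mesh $r$. Then there is a random $w:V\to\mathbb R$ such that*
$$|w-p\cdot x|\le C_1H\ \text{ on }V,\qquad|w-p\cdot x|\le C_1h\ \text{ on }\Gamma,$$
$$L^{-d}\,\mathbb E\,\mathcal E(w;Q)\le\phi_L(p)+C\omega(r,h,H)+o(1).$$

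*Proof.* Write $u=u_p$ and $\omega=\omega(r,h,H)$.

**Step 1: a tree of cubes.** Start with $Q^*=[-L/2,3L/2)^d$. Subdivide a cube of side $k$ into its $2^d$ dyadic children if $k>H$, or if $k>h$ and the cube meets $\Gamma$. Repeat until no cube qualifies. The resulting *leaves* partition $Q^*$. Each has side at most $H$, and at most $h$ if it meets $\Gamma$.

Let $\mathcal D$ be the set of cubes that were subdivided. For $L\ge r$, at most $C(L/k)^d\min(1,k/r)$ dyadic cubes of side $k$ meet $\Gamma$. Summing over dyadic $k$,
$$\sum_{B\in\mathcal D}\operatorname{side}(B)\le CL^d\Big(\sum_{k>H}k^{1-d}+\sum_{k>h}k^{1-d}\min(1,k/r)\Big)\le C\omega^2L^d.\tag{5}$$

**Step 2: patterns.** A *pattern* $\pi$ gives each leaf a label in $\{0,1,*\}$. Give a cube of $\mathcal D$ the label $0$ or $1$ if all its leaves have that label, and the label $*$ otherwise. Let $\kappa(\pi)$ be the number of cubes of $\mathcal D$ labelled $*$.

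A pattern is determined by the label of $Q^*$ together with the list, in breadth-first order, of the labels of the children of these $\kappa(\pi)$ cubes. So at most $3\cdot3^{2^d\kappa}$ patterns have a given value $\kappa$. With $b=\log(2\cdot3^{2^d})$ we get
$$\sum_\pi e^{-b\kappa(\pi)}\le6.$$

Let $\mathcal A_\pi$ be the set of binary functions $a$ on $Q^*$ that equal $0$ on leaves labelled $0$, equal $1$ on leaves labelled $1$, and satisfy $T(a;Q)\le C_0L^{d-1}$. We consider only patterns with $\mathcal A_\pi\ne\emptyset$. Put
$$Z_\pi=\min_{a\in\mathcal A_\pi}\mathcal E(a;Q),\qquad\bar Z(\pi)=\mathbb EZ_\pi,$$
and let $a_\pi(\xi)$ be the first minimizer in some fixed order. By Lemma 4, the random variable
$$Y=\sum_\pi\exp\big(\omega(\bar Z(\pi)-Z_\pi)-C\omega^2L^{d-1}-b\kappa(\pi)\big)$$
has $\mathbb EY\le6$. Since $\log Y\le Y$, we have simultaneously for all $\pi$
$$\bar Z(\pi)\le Z_\pi+C\omega L^{d-1}+\frac{b\kappa(\pi)+Y}{\omega}.\tag{6}$$

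**Step 3: the patterns of the minimizer.** Let $s_-$ and $s_+$ be the minimum and maximum of $u$ on $Q^*$. By Lemma 5, $s_+-s_-\le CL$. Let $\pi_s$ label a leaf by the value of $1_{u>s}$ if this function is constant on the leaf, and by $*$ otherwise.

By Lemma 5, $1_{u>s}\in\mathcal A_{\pi_s}$. Moreover, a cube $B$ has label $*$ exactly when $\min_Bu\le s<\max_Bu$. Therefore
$$\int_{s_-}^{s_+}Z_{\pi_s}\,ds\le\mathcal E(u;Q),\qquad\int_{s_-}^{s_+}\kappa(\pi_s)\,ds=\sum_{B\in\mathcal D}\operatorname{osc}_Bu.$$
Integrate (6) with $\pi=\pi_s$ and take expectations. Lemma 5 and (5) give
$$\mathbb E\int_{s_-}^{s_+}\bar Z(\pi_s)\,ds\le L^d\phi_L(p)+C\omega L^d+CL/\omega.\tag{7}$$

**Step 4: resampling and averaging.** Construct $u'$, $s'_\pm$ and $\pi'_s$ from an independent copy $\xi'$ of the environment. Let $\mathbb E'$ denote expectation over $\xi'$ only. On $Q^*$ define
$$w(\xi)=\mathbb E'\Big[s'_-+\int_{s'_-}^{s'_+}a_{\pi'_s}(\xi)\,ds\Big].$$
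Since $\mathcal E(\cdot;Q)$ is a seminorm that vanishes on constants,
$$\mathcal E(w;Q)\le\mathbb E'\int_{s'_-}^{s'_+}Z_{\pi'_s}(\xi)\,ds.$$
By independence, the expectation of the right side equals the left side of (7). This is the required energy bound.

Let $x$ lie in a leaf $B$. Then $a_{\pi'_s}(x)=1$ for $s<\min_Bu'$, and $a_{\pi'_s}(x)=0$ for $s\ge\max_Bu'$. So the bracket defining $w(x)$ lies in $[\min_Bu',\max_Bu']$, and
$$|w(x)-\mathbb Eu(x)|\le\mathbb E\operatorname{osc}_Bu\le C\operatorname{side}(B).$$
By stationarity, $\mathbb Eu(x)-p\cdot x$ depends only on the $F$-component of $x$. By Lemma 5 with $k=1$, it varies by at most $C$. To finish, subtract a constant from $w$ and set $w=p\cdot x$ outside $Q^*$. ∎

## 4. Gluing across scales

Fix a unit vector $\nu$ and $\alpha\in\{1,2\}$ with $K=K_\alpha(\nu)<\infty$. From now on, $\sigma$ is the calibration for $p=\nu$. Define the *excess*
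$$X(u;U)=\sum_{e\in U}\big(J_e|\nabla u(e)|-\sigma_e\nabla u(e)\big).$$
Each summand is a nonnegative, convex, positively homogeneous function of $\nabla u(e)$. So $X$ is increasing in $U$ and satisfies the coarea formula. On each edge, the gradients of $u\vee u'$ and $u\wedge u'$ lie between those of $u$ and $u'$. Hence
$$X(u\vee u';U),\ X(u\wedge u';U)\ \le\ X(u;U)+X(u';U).\tag{8}$$

Put $\bar\sigma=\mathbb E\sigma$ and $q=\sum_{e\in[0,1)^d}\bar\sigma_e\,\vec e$. By (3) and stationarity,
$$q\cdot\nu=\phi_L(\nu),\qquad q\cdot p\le\phi_L(p)\ \text{ for all }p.\tag{9}$$

**Lemma 7.** *Let $p=\nu+\zeta$ with $|\zeta|\le1$, and let $S$ be a finite union of cells of a grid of mesh $r$. There is a random $w$ with $|w-p\cdot x|\le C_1H$ everywhere, $|w-p\cdot x|\le C_1h$ within distance $R$ of the grid, and*
$$\mathbb EX(w;S)\le C|S|\big(K|\zeta|^\alpha+\omega(r,h,H)\big)+o(1).$$

*Proof.* Take $w$ from Proposition 6. Testing (4) with $(w-p\cdot x)1_Q$ gives
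$$\mathbb E\sum_{e\in Q}\sigma_e\nabla w(e)=L^d\,q\cdot p+O(HL^{d-1}).$$
Applying (9) to $\nu-\zeta$ gives
$$\phi_L(p)-q\cdot p\le\phi_L(\nu+\zeta)+\phi_L(\nu-\zeta)-2\phi_L(\nu)\le K|\zeta|^\alpha+o(1).$$
Thus $L^{-d}\,\mathbb EX(w;Q)\le K|\zeta|^\alpha+C\omega+o(1)$.

For each translation $g$ that preserves the grid, pick $z_g\in\mathbb Z^d$ with $|z_g-g|\le\sqrt d$. For large $L$, at least $c(L/r)^d$ values of $g$ satisfy $S+z_g\subset Q$. Each point lies in $S+z_g$ for at most $C|S|r^{-d}$ values of $g$. Since the excess is nonnegative edge by edge, some $g$ satisfies
$$\mathbb EX(w;S+z_g)\le C|S|L^{-d}\,\mathbb EX(w;Q).$$
By stationarity of $(J,\sigma)$, the function $w(x+z_g;\xi_{\cdot-z_g})-p\cdot z_g$ has all the required properties. ∎

Fix $r_*=\max\{4R+2\sqrt d,\ (12C_1)^4\}$.

**Proposition 8.** *Let $D$ be a closed cube of side $t\ge8r_*$, in any position, and let $H\ge1$. There is a random $w$ with $|w-\nu\cdot x|\le C_1H$ everywhere, $w=\nu\cdot x$ where $\operatorname{dist}(x,D^c)<r_*$, and*
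$$\mathbb EX(w;D)\le Ct^d\big((1+K)\rho_\alpha(t)+H^{-(d-1)/2}\big)+o(1).$$

*Proof.* Let $\delta_1,\dots,\delta_{2d}$ be the affine functions that give, inside $D$, the distances to its faces. Let $\delta=\min_i\delta_i$. Put
$$\gamma=\frac{\alpha(d-1)}{2\alpha+d-2},\qquad r_j=2^{-j}t,\qquad h_j=r_j^{1-\gamma/\alpha},\qquad\theta_j=12C_1\frac{h_j}{r_j}$$
for $1\le j\le n$, where $n$ is the last index with $r_n\ge r_*$. Since $1/4\le\gamma/\alpha<1$, we have $1\le h_j\le r_j$, $h_{j-1}\le2h_j$ and $\theta_j\le1$. The exponent $\gamma$ is chosen so that
$$\theta_j^\alpha\le Cr_j^{-\gamma},\qquad(r_jh_j^{d-2})^{-1/2}=r_j^{-\gamma}.\tag{10}$$

**Building blocks.** Let $\mathcal G_j$ be the grid of mesh $r_j$ for which $D$ is a union of cells. The set $S_j=\{0\le\delta\le2r_j\}$ is a union of cells, and $|S_j|\le Cr_jt^{d-1}$. Apply Lemma 7 with $\mathcal G_j,S_j,h_j$ to the slopes $\nu$ and $\nu\pm\theta_j\nabla\delta_i$. After adding constants, we obtain functions $u_j$ and $b^\pm_{j,i}$ such that, within distance $R$ of $\mathcal G_j$,
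$$|u_j-\nu\cdot x|\le C_1h_j,\qquad\big|b^\pm_{j,i}-\nu\cdot x\mp\theta_j(\delta_i-\tfrac32r_j)\big|\le C_1h_j.$$
The functions $b_j^+=\min_ib^+_{j,i}$ and $b_j^-=\max_ib^-_{j,i}$ satisfy the second estimate with $\delta$ in place of $\delta_i$.

**Transitions.** For $2\le j\le n$ define
$$w_j=\big[u_{j-1}\wedge(b_j^+\vee u_j)\big]\vee(b_j^-\wedge u_j).$$
This function lies between $u_{j-1}\wedge u_j$ and $u_{j-1}\vee u_j$, so $|w_j-\nu\cdot x|\le C_1H$.

A vertex with $|\delta-2r_j|\le R$ is within distance $R$ of both $\mathcal G_j$ and $\mathcal G_{j-1}$. There $\theta_j(\delta-\frac32r_j)\ge3C_1h_j$, so
$$b_j^-\le\nu\cdot x-2C_1h_j\le u_{j-1}\le\nu\cdot x+2C_1h_j\le b_j^+.$$
Hence $w_j=u_{j-1}$ at such a vertex. In the same way, at a vertex with $|\delta-r_j|\le R$ we have $b_j^+\le u_j\le b_j^-$, and hence $w_j=u_j$.

Set $w=w_j$ on the shell $\{r_j\le\delta\le2r_j\}$ for $2\le j\le n$, and $w=\nu\cdot x$ on $\{\delta<r_n\}$. The definitions on consecutive shells agree wherever $|\delta-r_j|\le R$.

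**The excess.** At most $Ct^{d-1}$ edges of $D$ have an endpoint in $\{\delta<r_n\}$. On these edges $|\nabla w|\le R+C_1h_n\le C$. Every other edge of $D$ lies in one of the shells, and $w$ equals the corresponding $w_j$ at both its endpoints. By (8), the inclusion $S_j\subset S_{j-1}$, and Lemma 7,
$$\mathbb EX(w;D)\le Ct^{d-1}+Ct^{d-1}\sum_{j=1}^nr_j\big(K\theta_j^\alpha+\omega(r_j,h_j,H)\big)+o(1).$$

Now use (10). The sum $\sum_jr_j^{1-\gamma}$ is $O(t^{1-\gamma})$ if $\gamma<1$, $O(\log t)$ if $\gamma=1$, and $O(1)$ if $\gamma>1$. For $d=2$ there is an extra factor $(\log t)^{1/2}$ from $\omega$. Since $\gamma=(d-1)/d$ for $\alpha=1$ and $\gamma=2(d-1)/(d+2)$ for $\alpha=2$, this gives the stated rates. ∎

## 5. Proof of Theorem 1

Call an edge a *rim edge* for $y$ if it lies within a fixed, sufficiently large distance of $\partial\mathcal C(y,t,\infty)\cap\{(x-y)\cdot\nu=0\}$. There are $O(t^{d-2})$ rim edges.

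**The mean flux.** Define the $\mathbb Z^d$-periodic function
$$I(y)=\sum_{e\in\mathcal C(y,t,\infty)}\bar\sigma_e\nabla\chi_y(e).$$
A given edge $e$ lies in $\mathcal C(y,t,\infty)$ and is cut by $\chi_y$ for a set of $y$ of measure $t^{d-1}|\nu\cdot\vec e|$. On that set, $\nabla\chi_y(e)=\operatorname{sgn}(\nu\cdot\vec e)$. Hence by (9),
$$\int_{[0,1)^d}I(y)\,dy=t^{d-1}\phi_L(\nu).\tag{11}$$

For $|y-y'|\le\sqrt d$, test (4) with $(\chi_y-\chi_{y'})1_{\mathcal C(y,t,\infty)}$ and take expectations. The resulting sum differs from $I(y)-I(y')$ only by contributions of rim edges. With (11), this gives
$$|I(y)-t^{d-1}\phi_L(\nu)|\le Ct^{d-2}\quad\text{for all }y.\tag{12}$$

**Lower bounds.** Let $a$ be a minimizer for $\tau(y,t,H)$. By (4),
$$t^{d-1}\,\mathbb E\tau(y,t,H)=I(y)+\mathbb EX(a;\mathcal C(y,t,H)).$$
Since $X\ge0$, the lower bound in (a) follows from (12) as $L\to\infty$.

Edges in $\mathcal C(y,t,H)\setminus\mathcal C(y,t-2R,H)$ have $a=\chi_y$ at both endpoints. By the computation leading to (11), their expected excess, averaged over $y$, equals
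$$\big(t^{d-1}-(t-2R)^{d-1}\big)\big(\phi^0(\nu)-\phi_L(\nu)\big)\ge2Rt^{d-2}\big(\phi^0(\nu)-\phi_L(\nu)\big).$$
Together with (11), this proves (b).

**Upper bound.** Since $\tau\le C$, we may assume that $t$ and $H$ exceed a large constant. Apply Proposition 8 to $D=\overline{\mathcal C(y,t,t)}$, with $H/(4C_1)$ in place of $H$. Then $|w-\nu\cdot x|\le H/4$. By the coarea formula there is a deterministic $|\lambda|<t/4$ such that $a=1_{\{w>\nu\cdot y+\lambda\}}$ satisfies
$$\mathbb EX(a;D)\le\frac2t\,\mathbb EX(w;D).$$

Put $y'=y+\lambda\nu$. Then $a=\chi_{y'}$ outside $\{\delta\ge r_*,\ |(x-y')\cdot\nu|\le H/4\}$. So (4) gives
$$\mathbb E\,\mathcal E(a;D)=I(y')+\mathbb EX(a;D).$$

Choose $y''\in y+\mathbb Z^d$ with $|y''-y'|\le\sqrt d$. Let $a''=a$ on $\{\delta\ge r_*\}$ and $a''=\chi_{y''}$ elsewhere. This function is admissible for $\tau(y'',t,H)$, which has the same law as $\tau(y,t,H)$. Every edge of $\mathcal C(y'',t,H)$ cut by $a''$ is either an edge of $D$ cut by $a$ or a rim edge for $y'$. By (12),
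$$\mathbb E\tau(y,t,H)\le\phi_L(\nu)+\frac Ct+2t^{-d}\,\mathbb EX(w;D).$$
Insert Proposition 8 and let $L\to\infty$. This completes the proof of Theorem 1. ∎

**Strictness in (b).** Let $|F|=R=1$, let the couplings be i.i.d. and non-constant, and suppose $\mu=\min_i|\nu\cdot e_i|>0$, where $e_i$ are the coordinate vectors. At each site $x$ with even coordinate sum, add $-\mu\operatorname{sgn}G_x$ to $\nu\cdot x$, where
$$G_x=\sum_i\operatorname{sgn}(\nu\cdot e_i)\,(J_{x-e_i,x}-J_{x,x+e_i}).$$
No gradient reverses its sign, so each such site lowers the energy by $\mu|G_x|$. Hence $\phi(\nu)\le\phi^0(\nu)-\frac\mu2\,\mathbb E|G_0|<\phi^0(\nu)$.

**Affine boundary data.** Let $B=[0,\ell)^d$, with $\ell\ge8r_*$ an integer. By (4) and (9), every bounded random perturbation $w$ of $\nu\cdot x$ that is admissible for $m(\nu\cdot x;B)$ satisfies
$$\mathbb E\,\mathcal E(w;B)=\ell^d\phi_L(\nu)+\mathbb EX(w;B).$$
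Apply this to a minimizer, and to the function from Proposition 8 with $D=\bar B$, $\alpha=1$ and $H=\ell$. By homogeneity,
$$0\le\ell^{-d}\,\mathbb E\,m(p\cdot x;B)-\phi(p)\le C|p|\,\rho_1(\ell)\qquad(p\in\mathbb R^d).\tag{13}$$

## 6. Proofs of Theorem 2 and Corollary 3

The environment is no longer periodized, and $L$ is now the parameter of Theorem 2. We may assume that $L$ is large. Put
$$\ell=\lceil\varepsilon^{-2}\log L\rceil,\qquad\varrho=\varepsilon L.$$
Then $\ell/\varrho\le2\varepsilon$ and $\rho_1(\ell)\le C\varepsilon$.

Let $B=[0,\ell)^d$, and let $\Delta$ be the set of vertices within sup-distance $2R$ of $\partial B$. The quantity $m(g;B)$ depends only on $g|_\Delta$. Its mean $\bar m(g)=\mathbb E\,m(g;B)$ is convex in $g$, is unchanged by adding constants, and satisfies
$$|\bar m(g)-\bar m(g')|\le C\sum_{x\in\Delta}|g(x)-g'(x)|.\tag{14}$$

Let $P(g)$ be the sum of $|\nabla g(e)|$ over the edges with both endpoints in $\Delta$. Then
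$$\min_{s\in\mathbb R}\sum_{x\in\Delta}|g(x)-s|\le C\ell P(g).\tag{15}$$
Indeed, $\Delta$ is a union of $2d$ slabs of bounded thickness, and the Poincaré and trace inequalities hold on each. Two nonparallel slabs share at least $\ell^{d-2}$ vertices. So by the trace inequality, the means of $g$ over them differ by at most $C\ell^{2-d}P(g)$, and (15) follows.

**Lemma 9.** *With probability at least $1-CL^{-k}$, for all $z\in\mathbb Z^d$ with $|z|_\infty\le3L$ and all $g:V\to\mathbb R$,*
$$|m(g;B+z)-\bar m(g(z+\cdot))|\le C\varepsilon\ell\,P(g(z+\cdot)).$$

*Proof.* By (2) and the coarea formula for $P$, it suffices to treat binary $g$. Take $z=0$ and let $n=P(g)$. If $n=0$, both sides vanish. For $n\ge1$ there are at most $2(C\ell^{d-1})^n$ possible restrictions $g|_\Delta$, because $\Delta$ is connected.

Outside $\Delta$, redefine $g$ to be its majority value on $\Delta$. This does not change $m(g;B)$, and (15) gives $T(g)\le C\ell n$. By (1), every binary minimizer cuts at most $C\ell n$ edges. Lemma 4 now gives
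$$\mathbb P\big(|m(g;B)-\bar m(g)|>C'n\sqrt{\ell\log L}\big)\le2L^{-cC'^2n}.$$
Choose $C'$ large and sum over $g|_\Delta$, $n$ and $z$. Finally, note that $\sqrt{\ell\log L}\le\varepsilon\ell$. ∎

*Proof of Theorem 2.* We work on the event of Lemma 9. For finitely supported $g$ put
$$\Psi(g)=\ell^{-d}\sum_{z\in\mathbb Z^d}\bar m(g(z+\cdot)).$$
This functional is convex and translation invariant. Each edge has both endpoints in at most $C\ell^{d-1}$ translates of $\Delta$. So for $g$ supported in $[-2L,2L]^d$,
$$\Big|\ell^{-d}\sum_zm(g;B+z)-\Psi(g)\Big|\le C\varepsilon T(g).\tag{16}$$

Let $\eta$ be a standard mollifier of radius $\varrho$. For compactly supported $f\in BV$ put $w=\eta*f$, viewed also as a function on $V$. For $j=1,2$,
$$\sup_{|y-z|_\infty\le2\ell}|D^jw(y)|\le C\varrho^{1-j-d}\,|Df|\big(\{|\cdot-z|\le C\varrho\}\big).\tag{17}$$
On $\Delta+z$, replace $w$ by its first-order Taylor polynomial at $z$. By (13) and (14),
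$$\big|\ell^{-d}\bar m(w(z+\cdot))-\phi(Dw(z))\big|\le C\varepsilon|Dw(z)|+C\ell\sup_{|y-z|_\infty\le2\ell}|D^2w(y)|.$$
Sum over $z$, using (17) for these errors and for the error of the Riemann sum. This gives
$$|\Psi(\eta*f)-\Phi(\eta*f)|\le C\varepsilon\Phi(f),\qquad T(\eta*f)\le C\Phi(f).\tag{18}$$

(i) Each edge lies in exactly $\ell^d$ translates of $B$. By (16),
$$\mathcal E(u)\ge\ell^{-d}\sum_zm(u;B+z)\ge\Psi(u)-C\varepsilon T(u).$$
Fix $i_0\in F$ and let $u_0(z,i)=u(z,i_0)$. Then $\sum_x|u-u_0|\le T(u)$, so (14) gives $|\Psi(u)-\Psi(u_0)|\le CT(u)/\ell$.

Let $f_0(y)=u(\lfloor y\rfloor,i_0)$ and $f=\eta*f_0$. Then $\Phi(f_0)\le CT(u)$. On $V$, the function $f$ is a convex combination of lattice translates of $u_0$, so $\Psi(f)\le\Psi(u_0)$. By (18),
$$\Phi(f)\le\mathcal E(u)+C\varepsilon T(u).$$
Also $\|u-f\|\le C\varrho T(u)$. Since $T(u)\le C\mathcal E(u)$, this proves (i).

(ii) Let $w=\eta*f$, so that $\Phi(w)\le\Phi(f)$. By (16), (18) and averaging over cosets, some $z_0$ satisfies
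$$\sum_{z\in z_0+\ell\mathbb Z^d}m(w;B+z)\le(1+C\varepsilon)\Phi(f).$$
In each of these cubes take a minimizer, truncated so that its values lie between the minimum and maximum of $w$ on $\Delta+z$. These minimizers equal $w$ near the faces. They therefore patch together to a function $u:V\to[0,1]$ whose energy is the sum above and whose support is as required. By (17), $\|u-w\|\le C\ell\Phi(f)$. Finally, $\|w-f\|_{L^1}\le C\varrho\Phi(f)$. ∎

*Proof of Corollary 3.* Let $N=\lfloor|F||W|L^d\rfloor$.

**Upper bound.** Apply Theorem 2(ii) to $f=1_{LW}$. By the coarea formula, some level set $A'$ of the resulting function satisfies
$$L^{1-d}\mathcal E(1_{A'})+\varepsilon^{-1/d}b\le\Phi(1_W)+C\beta,\qquad b:=L^{-d}\|1_{A'}-1_{LW}\|.$$
In particular, $b\le C\varepsilon^{1/d}$ and $|\#A'-N|\le|F|bL^d+1$.

Choose a lattice cube whose volume is a large constant times $bL^d+1$. Place it inside $LW$ if $\#A'>N$, and inside $[-L,L]^d\setminus LW$ otherwise. Remove its vertices from $A'$, or add them, in lexicographic order until the set has exactly $N$ vertices. An initial segment of a cube has boundary at most a constant times that of the cube. So by Young's inequality, the energy increases by at most
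$$C(bL^d+1)^{(d-1)/d}\le L^{d-1}(\varepsilon^{-1/d}b+C\beta).$$
Hence $L^{1-d}\mathcal E(1_A)\le\Phi(1_W)+C\beta$.

**Lower bound and shape.** The quantitative Wulff inequality of Figalli, Maggi and Pratelli [11] states that if $|G|=\lambda^d|W|>0$, then
$$\Phi(1_G)\ge\lambda^{d-1}\Phi(1_W)\Big(1+c\min_y\frac{|G\,\triangle\,(y+\lambda W)|^2}{|G|^2}\Big).\tag{19}$$

Apply Theorem 2(i) to $1_A$, obtaining $f$. For $0<s<1$ put
$$G_s=L^{-1}\{f>s\},\qquad\lambda_s^d=|G_s|/|W|,\qquad b_s=L^{-d}\|1_A-1_{f>s}\|.$$
Then $\int_0^1b_s\,ds\le C\varepsilon$ and $|\lambda_s^d-1|\le C(b_s+L^{-d})$. The deficits $D_s=\Phi(1_{G_s})-\lambda_s^{d-1}\Phi(1_W)$ are nonnegative by (19). The coarea formula and the bound $\lambda_s^{d-1}\ge1-|\lambda_s^d-1|$ give
$$0\le\int_0^1D_s\,ds\le L^{1-d}\mathcal E(1_A)-\Phi(1_W)+C\varepsilon\le C\beta.$$
This proves the energy estimate. Now choose $s$ with $D_s+b_s\le C\beta$. Then $|\lambda_s-1|\le C\beta$, and (19) gives the shape estimate. ∎

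## 7. What is not proved

Optimality is established only as stated after Theorem 1. I do not claim that the exponents for $d=2,3$, for exceptional directions, or in Theorem 2 and Corollary 3 are optimal. The proofs use the uniform connectivity in (A2), so they do not cover dilute models. They also use the convexity of the two-phase problem, so general multi-phase energies remain open.
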